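\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{An elementary proof of disorder chaos in the Edwards--Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee proved that a small perturbation of the couplings in the Edwards--Anderson spin glass makes the ground state nearly orthogonal to what it was. His proof and its later extension expand spin products in Hermite polynomials. This note proves the theorem, for both kinds of perturbation and every fixed boundary condition, with no expansion and no spectral theory. A sign flip bounds the correlation between the two ground states with the right exponent, but with a constant that is exponential in the number of edges. The Cauchy--Schwarz inequality then shows that the best constant is at least its own square, and is therefore at most one.
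\end{abstract}

\section{Introduction}
In a spin glass, interactions of both signs compete, and very different configurations can have almost the same energy. One therefore expects a slight change in the interactions to rearrange the ground state completely. This effect is called disorder chaos.

For the short range model of Edwards and Anderson (EA) \cite{ea75}, chaos was predicted in the 1980s \cite{fh86,bm87} and proved in 2023 by Chatterjee \cite{c23}. His argument locates the nonzero coefficients in the Hermite expansion of a product of two ground state spins.

This note gives a simpler proof of the main theorem of \cite{c23}, at its full strength. The argument is self-contained, and its only analytic tool is the Cauchy--Schwarz inequality. The theorems stated below are Chatterjee's; the contribution here is the proof.

The model and the results come first, followed by the idea of the proof and its relation to earlier work. Section~\ref{proofsec} contains the details.

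\subsection{The model}
Fix a finite, simple, connected graph $G=(V,E)$ and a boundary $B\subsetneq V$, which may be empty. Write $V^\circ:=V\setminus B$. Prescribe nonrandom spins on $B$, and call $\tau\in\{-1,1\}^V$ \emph{admissible} if it has these values on $B$. In the environment $x\in\R^E$, the energy of $\tau$ is
\[
H_x(\tau):=-\sum_{\{k,l\}\in E}x_{kl}\tau_k\tau_l,
\]
and a \emph{ground state} is an admissible configuration of least energy. In the EA model the environment is a family $J=(J_e)_{e\in E}$ of independent standard Gaussian random variables.

Since $G$ is connected, the energies of two configurations that are neither equal nor opposite differ by a nonzero linear function of $J$. Hence the ground state is almost surely unique if $B\neq\emptyset$, and unique up to a global sign if $B=\emptyset$.

We write $\dist$ for the graph distance, with $\dist(i,\emptyset):=\infty$. For $A\subseteq V$, the set of edges with exactly one endpoint in $A$ is denoted by $\partial A$.

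\subsection{Chaos of the ground state}
Take $p\in(0,1)$, put $\rho:=1-p$, and let $J'$ be an independent copy of $J$. The perturbed environment $J^\rho$ is defined in one of two ways.
\begin{itemize}
\item \emph{First kind:} $J^\rho:=\rho J+\sqrt{1-\rho^2}\,J'$.
\item \emph{Second kind:} independently for each edge $e$, the coupling is kept ($J^\rho_e:=J_e$) with probability $\rho$, and resampled ($J^\rho_e:=J'_e$) otherwise.
\end{itemize}
Let $\sigma$ and $\sigma'$ be ground states for $J$ and $J^\rho$. Their site overlap is
\[
R(p):=\frac1{|V^\circ|}\sum_{i\in V^\circ}\sigma_i\sigma_i',
\]
whose square does not depend on the choice of global signs. The main result is \cite[Theorem~1]{c23}, which we prove in Section~\ref{mainpf}.

\begin{thm}\label{mainthm}
Let $\alpha,\beta,\gamma,\delta>0$ be such that, for all $i\in V^\circ$ and $r\ge1$,
\[
|\{j:\dist(i,j)\le r\}|\le\alpha r^\beta,\qquad |\{j:\dist(j,B)\le r\}|\le\gamma|B|r^\delta .
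\]
Then for either kind of perturbation and every $p\in(0,1)$,
\[
\E(R(p)^2)\le\frac{C\,(|V^\circ|p^{-\beta}+|B|^2p^{-2\delta})}{|V^\circ|^2},
\]
where $C$ depends only on $\alpha,\beta,\gamma,\delta$.
\end{thm}

For the box $\{0,1,\ldots,L\}^d$ with $L\ge2$, one can take $\beta=d$ and $\delta=1$. Since also $R(p)^2\le1$, the theorem gives $\E(R(p)^2)\le C(d)(Lp)^{-\min\{d,2\}}$ when spins are prescribed on the faces of the box. For free or periodic boundary it gives $\E(R(p)^2)\le C(d)(Lp)^{-d}$. In each case the two ground states are nearly orthogonal as soon as $Lp$ is large.

The same proof yields the two-point estimate \cite[Theorem~2]{c23}, which needs no growth assumption; see Section~\ref{pairpf}.

\begin{thm}\label{pairthm}
For either kind of perturbation, every $p\in(0,1)$ and all $i,j\in V^\circ$,
\[
|\E(\sigma_i\sigma_j\sigma_i'\sigma_j')|\le(1-p)^{\min\{\dist(i,j),\,\dist(i,B)+\dist(j,B)\}}.
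\]
\end{thm}

\subsection{Proof idea}
Let $u(\rho)$ be the expectation in Theorem~\ref{pairthm}, and let $m$ be the exponent. Each edge remembers the sign of its coupling with probability at most $\rho$. Unless at least $m$ edges remember, a sign flip shows that $\sigma_i'\sigma_j'$ is a fair coin given $J$. A union bound therefore gives
\[
|u(\rho)|\le 2^{|E|}\rho^m.
\]
This looks useless, since we care about $\rho$ near $1$. But the Cauchy--Schwarz inequality gives
\[
u(\rho)^2\le u(\rho^2).
\]
So if $|u(\rho)|\le K\rho^m$ holds for all $\rho$, then it also holds with $\sqrt K$ in place of $K$, and the constant disappears. Theorem~\ref{mainthm} follows by summing over $i$ and $j$.

\subsection{Related literature and open problems}
The closest works are \cite{c23} and the paper of Chen, Kim and Sen \cite{cks24}. The latter derives the vanishing of Hermite coefficients from a parity identity. For free boundary, it extends the theorem to all temperatures, to symmetric disorder, and to interactions of any even order. Both proofs use the completeness of the Hermite basis, the diagonalization of each of the two noise operators in that basis, and Parseval's identity. None of these is needed here.

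Several of our ingredients are borrowed. The sign flip is the usual gauge symmetry of spin glasses \cite{t77}. The observation about connected components in Lemma~\ref{crude} comes from \cite[Lemma~1 and Corollary~5]{c23}, where it is applied to the support of a Hermite multi-index. We apply it to a random set of edges instead, in the spirit of disagreement percolation \cite{bm94}. For Gaussian noise, this set is built from the standard maximal coupling of a law with its mirror image.

The principle that chaos under large perturbations implies chaos under small ones was used for mean field models by Chatterjee \cite[Section~2.3]{c09} and by Eldan \cite[Section~2.1]{e20}. They obtain it from log-convexity of the correlation, proved through complete monotonicity and through Hermite expansion, respectively. Lemma~\ref{square} is the elementary midpoint case of this log-convexity, and removing a constant by repeated squaring is a familiar device. What we add is the observation that in the EA model the principle can be applied on a \emph{fixed} graph with $\rho\to0$. In that limit only the exponent matters, and the crudest percolation estimate already has the right one. For a different approach to noise sensitivity without spectral methods, in critical percolation, see Tassion and Vanneuville \cite{tv20}.

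Theorem~\ref{pairthm} is an equality for the second kind of perturbation on a path with free boundary. In boxes of dimension $d\ge2$, simulations \cite{bm87} suggest that perturbations much smaller than $1/L$ already cause chaos. Our proof does not settle this question from \cite{c23}.

\section{Proofs}\label{proofsec}

\subsection{Proof of Theorem \ref{mainthm}}\label{mainpf}
Fix one of the two kinds of perturbation and vertices $i,j\in V^\circ$. For $x\in\R^E$, let $\phi(x)\in[-1,1]$ be the average of $\tau_i\tau_j$ over the ground states $\tau$ in the environment $x$. Almost surely, $\phi(J)=\sigma_i\sigma_j$ and $\phi(J^\rho)=\sigma_i'\sigma_j'$. Define
\[
u(\rho):=\E(\phi(J)\phi(J^\rho)),\qquad m:=\min\{\dist(i,j),\,\dist(i,B)+\dist(j,B)\}.
\]

\begin{lmm}\label{crude}
For all $\rho\in(0,1)$, we have $|u(\rho)|\le2^{|E|}\rho^m$.
\end{lmm}

\begin{proof}
We first mark each edge as open or closed, so that the triples $(J_e,J_e^\rho,\text{mark of }e)$ are independent and
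\begin{enumerate}
\item[(a)] each edge is open with probability at most $\rho$;
\item[(b)] given $J_e$, and given that $e$ is closed, the law of $J_e^\rho$ is symmetric about zero.
\end{enumerate}
For the second kind of perturbation, close the resampled edges. For the first kind, let $g_s$ be the $N(\rho s,1-\rho^2)$ density, which is the density of $J_e^\rho$ given $J_e=s$. When $(J_e,J_e^\rho)=(s,t)$, toss an independent coin to close $e$ with probability $\min\{1,g_s(-t)/g_s(t)\}$. Then
\[
\P(e\text{ is closed},\ J_e^\rho\in dt\mid J_e=s)=\min\{g_s(t),g_s(-t)\}\,dt.
\]
This is even in $t$, which gives (b). The minimum equals $g_s(t)$ when $st<0$, so
\[
\P(e\text{ is closed})=2\,\P(J_eJ_e^\rho<0)=\tfrac2\pi\arccos\rho\ge1-\rho,
\]
which gives (a). Here the second equality holds because $J_e$ and $J_e^\rho$ are the projections of the rotation invariant vector $(J_e,J_e')$ on two directions at angle $\arccos\rho$. The inequality holds because $\arccos$ is concave on $[0,1]$.

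Let $\omega$ be the set of open edges, and suppose that $|\omega|<m$. The components of $i$ and $j$ in the graph $(V,\omega)$ are distinct, since $|\omega|<\dist(i,j)$. They cannot both meet $B$, since $|\omega|<\dist(i,B)+\dist(j,B)$. Let $A$ be one that avoids $B$, chosen as a function of $\omega$. Then $A$ contains exactly one of $i$ and $j$, and every edge of $\partial A$ is closed.

Reversing the spins in $A$ together with the couplings on $\partial A$ preserves energy and admissibility, and changes the sign of $\tau_i\tau_j$. Thus $\phi$ changes sign when the couplings on $\partial A$ are reversed. On the other hand, by independence and (b), this reversal preserves the conditional law of $J^\rho$ given $J$ and $\omega$. Therefore $\E(\phi(J^\rho)\mid J,\omega)=0$ on the event $\{|\omega|<m\}$. By (a) and a union bound,
\[
|u(\rho)|\le\P(|\omega|\ge m)\le\binom{|E|}{m}\rho^m\le2^{|E|}\rho^m.\qedhere
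\]
\end{proof}

\begin{lmm}\label{square}
For all $\rho\in(0,1)$, we have $u(\rho)^2\le u(\rho^2)$.
\end{lmm}

\begin{proof}
Given $J$, let $X$ and $Y$ be independent copies of $J^\rho$. Then $(X,Y)$ has the same law as $(J,J^{\rho^2})$, as one checks edge by edge. For the first kind of perturbation, $X_e$ and $Y_e$ are jointly Gaussian and standard, with correlation $\rho^2$. For the second kind, both keep $J_e$ with probability $\rho^2$, and otherwise they are independent standard Gaussians. By the Cauchy--Schwarz inequality and $|\phi|\le1$,
\[
u(\rho)^2=\bigl(\E[\phi(J)\,\E(\phi(X)\mid J)]\bigr)^2\le\E\bigl[\E(\phi(X)\mid J)^2\bigr]=\E(\phi(X)\phi(Y))=u(\rho^2).\qedhere
\]
\end{proof}

\begin{cor}\label{sharp}
For all $\rho\in(0,1)$, we have $|u(\rho)|\le\rho^m$.
\end{cor}

\begin{proof}
Let $K:=\sup_{0<\rho<1}|u(\rho)|/\rho^m$, which is finite by Lemma~\ref{crude}. Lemma~\ref{square} gives $u(\rho)^2\le K\rho^{2m}$ for every $\rho$. Hence $K^2\le K$, and so $K\le1$.
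\end{proof}

It remains to sum over $i$ and $j$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Expanding the square, and using Corollary~\ref{sharp} with $\rho=1-p\le e^{-p}$, we get
\begin{equation}\label{sum}
|V^\circ|^2\,\E(R(p)^2)=\sum_{i,j\in V^\circ}\E(\sigma_i\sigma_j\sigma_i'\sigma_j')\le\sum_{i,j\in V^\circ}e^{-p\dist(i,j)}+\Bigl(\sum_{i\in V^\circ}e^{-p\dist(i,B)}\Bigr)^2 .
\end{equation}
If nonnegative numbers $a_k$ satisfy $|\{k:a_k\le r\}|\le Mr^\kappa$ for all $r\ge1$, then taking $r=(1+s)/p$ shows that
\[
\sum_ke^{-pa_k}=\int_0^\infty|\{k:pa_k\le s\}|\,e^{-s}\,ds\le c_\kappa Mp^{-\kappa},\qquad c_\kappa:=\int_0^\infty(1+s)^\kappa e^{-s}\,ds .
\]
By the two growth assumptions, the right side of \eqref{sum} is therefore at most
\[
\alpha c_\beta|V^\circ|p^{-\beta}+\gamma^2c_\delta^2|B|^2p^{-2\delta}.
\]
The theorem follows with $C=\max\{\alpha c_\beta,\gamma^2c_\delta^2\}$.
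\end{proof}

\subsection{Proof of Theorem \ref{pairthm}}\label{pairpf}
Since $\E(\sigma_i\sigma_j\sigma_i'\sigma_j')=u(1-p)$, this is Corollary~\ref{sharp}, whose proof did not use the growth assumptions. \qed

\end{document}
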